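\documentclass[12pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\la}{\lambda}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Pst}{\Psi_{\mathrm{st}}}

\title[Stable blowup for the Yang-Mills equations]{An elementary proof of stable blowup for the supercritical hyperbolic Yang-Mills equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

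\begin{abstract}
In dimensions $d\geq 5$ the Yang-Mills equations on $\R^{1+d}$ have an explicit equivariant self-similar solution. Glogi\'c \cite{Glo22} proved that its blowup is stable when $d$ is odd. We give a short proof of this theorem, in which the parity of $d$ plays no role. The main step compares a single power series with a hypergeometric one. It gives both mode stability and the simplicity of the symmetry eigenvalue, in all dimensions at once, and it can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $A_\alpha:\R^{1+d}\to\mathfrak{so}(d,\R)$, $\alpha=0,\dots,d$, be a connection on Minkowski space, with curvature $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]$. The \emph{hyperbolic Yang-Mills equations} are
\begin{equation}\label{Eq:YM}
	\partial^\alpha F_{\alpha\beta}+[A^\alpha,F_{\alpha\beta}]=0 .
\end{equation}
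We study their Cauchy problem in the class of \emph{equivariant} connections,
\begin{equation}\label{Eq:Ansatz}
	A_0=0,\qquad A^{ij}_k(t,x)=(\delta^j_kx^i-\delta^i_kx^j)\,u(t,|x|).
\end{equation}
In this class \eqref{Eq:YM} reduces, see \cite{Dum82,CazShaTah98}, to
\begin{equation}\label{Eq:Radial}
	\Big(\partial_t^2-\partial_r^2-\frac{d+1}{r}\partial_r\Big)u=(d-2)u^2(3-r^2u).
\end{equation}
The problem is energy-supercritical for $d\geq5$. In this range Biernat and Bizo\'n \cite{BieBiz15} found the solutions
\begin{equation*}
	u_T(t,r)=\frac{\alpha}{r^2+\beta(T-t)^2},\qquad T>0,
\end{equation*}
with the constants
\begin{equation}\label{Def:beta}
	\alpha=2\Big(1+\sqrt{\tfrac{d-4}{3(d-2)}}\Big),\qquad
	\beta=\tfrac13\Big(2d-8+\sqrt{3(d-2)(d-4)}\Big).
\end{equation}
The associated connection $A_T$ is smooth for $t<T$ and becomes singular at $(T,0)$. The theorem below says that this behavior survives small equivariant perturbations. We write $A[t]:=(A(t,\cdot),\partial_tA(t,\cdot))$. Solutions and their blowup time are defined in Sec.~\ref{Sec:WP}.

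\begin{theorem}\label{Thm:Main}
	Let $d\geq5$ and let $m>d/2$ be an integer. There are $M,\varepsilon,\omega>0$ with the following property. If $A[0]$ are equivariant initial data with
	\[
	\|A[0]-A_1[0]\|_{H^m\times H^{m-1}(\B_{1+\varepsilon})}<\frac{\varepsilon}{M},
	\]
	then the solution $A$ of \eqref{Eq:YM} blows up at the origin at a finite time $T$, and
	\begin{itemize}
		\item[(1)] $T\in[1-\varepsilon,1+\varepsilon]$;
		\item[(2)] for all $t\in[0,T)$ and $k=1,\dots,m$,
		\begin{equation}\label{Eq:Main1}
			\frac{\|A[t]-A_T[t]\|_{\dot H^k\times\dot H^{k-1}(\B_{T-t})}}{\|A_T[t]\|_{\dot H^k\times\dot H^{k-1}(\B_{T-t})}}\lesssim(T-t)^\omega,
		\end{equation}
		and also
		\begin{equation}\label{Eq:Main2}
			\frac{\|A[t]-A_T[t]\|_{H^m\times H^{m-1}(\B_{T-t})}}{\|A_T[t]\|_{H^m\times H^{m-1}(\B_{T-t})}}\lesssim(T-t)^\omega.
		\end{equation}
	\end{itemize}
\end{theorem}

\begin{remark}
	For odd $d$ and $m=\frac{d+1}{2}$ this is the main theorem of Glogi\'c \cite[Theorem 1.1]{Glo22}. We allow the other values of $d$ and $m$ because they cost nothing. Stability results for such values are already in \cite{Glo23,DonOst24}, and our contribution is the proof.
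\end{remark}

\subsection{Equivalence of Cauchy problems}
We call a vector field on a ball in $\R^d$ \emph{corotational} if it has the form $x\,u(|x|)$, or equivalently if it commutes with the action of $O(d)$. Our unknown is the corotational field $U(t,x):=x\,u(t,|x|)$. By \eqref{Eq:Ansatz} we have $A^{ij}_k=\delta^j_kU^i-\delta^i_kU^j$, so that
\begin{equation}\label{Eq:AU}
	\sum_{i,j,k}|\partial^\gamma A^{ij}_k|^2=2(d-1)\,|\partial^\gamma U|^2
\end{equation}
pointwise, for every space-time derivative $\partial^\gamma$. Since $\Delta(xu)=x\,(u_{rr}+\frac{d+1}{r}u_r)$, Eq.~\eqref{Eq:Radial} is equivalent to
\begin{equation}\label{Eq:U}
	(\partial_t^2-\Delta)U=F(U),\qquad F(U):=(d-2)\big(3u-U\cdot U\big)U .
\end{equation}
It therefore suffices to prove Theorem \ref{Thm:Main} for Eq.~\eqref{Eq:U}, with $U$ and $U_T:=x\,u_T$ in place of $A$ and $A_T$.

\subsection{History of the problem and related results}
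Self-similar solutions of \eqref{Eq:Radial} were first constructed by Cazenave, Shatah and Tahvildar-Zadeh \cite{CazShaTah98}, and Bizo\'n \cite{Biz02} found $u_T$ for $d=5$. In that dimension Donninger \cite{Don14} reduced nonlinear stability to \emph{mode stability}. This is the statement that the linearization has no eigenvalue in the closed right half-plane except $\la=1$, which comes from time translation. Costin, Donninger, Glogi\'c and Huang \cite{CosDonGloHua16} proved mode stability for $d=5$, and Glogi\'c \cite{Glo22} proved it for $d\geq6$, building on \cite{CosDonGlo17}. Later papers treat larger spacetime regions and even dimensions \cite{DonOst21,Glo23,DonOst24}. To our knowledge, they all rely on these proofs of mode stability.

Those proofs use the quasi-solution method; see \cite{Don24} for a survey and \cite{DonMos26} for a recent application. One removes the eigenvalue $1$ by a supersymmetric transformation and expands the regular solution of the new equation in a power series. The quotients of consecutive coefficients are then compared with a specially designed approximation. In \cite{Glo22} the error bounds come from the Phragm\'en-Lindel\"of principle and from expanding large polynomials in three variables to inspect their signs. The cases $d=5$, $d=6$ and $d\geq7$ are separate, and a further argument shows that the eigenvalue $1$ is algebraically simple.

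We keep several ideas from this literature. Deciding mode stability from the growth of Taylor coefficients goes back to Bizo\'n \cite{Biz05} and Bizo\'n and Chmaj \cite{BizChm05}. Trapping a relative error of coefficient quotients in a disk by induction is the idea of \cite{CosDonGloHua16,CosDonGlo17}. The passage from the spectrum to nonlinear stability follows the scheme of Donninger \cite{Don11,Don14}, and compactness replaces resolvent estimates as in \cite{Glo22}. Wave propagators on balls are defined by extension, as in \cite{BieDonSch21}.

\subsection{Overview of the paper and sketch of the proof of Theorem \ref{Thm:Main}}
In Sec.~\ref{Sec:Sim} we pass to similarity variables, in which $U_T$ is static. We work with $U$ on a $d$-dimensional ball, where $H^m$ is an algebra, and so we need no comparison with Sobolev norms in $d+2$ dimensions. The free semigroup is the rescaled wave group, and it decays by Sobolev embedding.

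The main simplification is in Sec.~\ref{Sec:Spec}. We divide the unknown in the eigenvalue equation by the symmetry mode. The result is a hypergeometric equation with one additional term. We then divide the Taylor coefficients by the hypergeometric ones and obtain
\[
c_{n+1}-c_n=p_nc_n-q_n(c_n-c_{n-1}),\qquad c_0=c_1=1,
\]
where $p_n$ and $q_n$ are quotients of products of linear factors. A direct estimate gives $|p_1|\leq\frac13$ and $|p_n|+\frac12|q_n|\leq\frac13$ for $n\geq2$. It follows that $c_n$ has a nonzero limit, so the series is singular on the lightcone. The same series excludes the unwanted eigenvalues and a Jordan block at $\la=1$. In Sec.~\ref{Sec:Contr} a contraction and the intermediate value theorem finish the proof.

Besides basic facts on Sobolev spaces, the free wave equation and linear ODEs, we use only textbook semigroup theory, stated as Theorem \ref{Thm:EN}.

\subsection{Notation and conventions}
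The integers $d\geq5$ and $m>d/2$ are fixed, and implicit constants may depend on them. The open ball of radius $R$ about the origin of $\R^d$ is $\B_R$, and $\B:=\B_1$. The seminorm of $\dot H^k$ consists of the derivatives of order exactly $k$. Pairs are written $\mb f=(f_1,f_2)$. We put $(a)_n:=a(a+1)\cdots(a+n-1)$ and $(a)_0:=1$, and $a_n\sim b_n$ means $a_n/b_n\to1$.

\section{Similarity variables and well-posedness in lightcones}\label{Sec:Sim}

\subsection{Functional set-up}
Let $\mc H_R$ be the closed subspace of $H^m\times H^{m-1}(\B_R;\C^d)$ that consists of pairs of corotational fields. We put $\mc H:=\mc H_1$ and denote its norm by $\|\cdot\|$. We have $\|\mb f\|_{\mc H_R}^2=\sum_{k=0}^m|\mb f|_{k,R}^2$, where
\[
|\mb f|_{0,R}:=\|f_1\|_{L^2(\B_R)},\qquad |\mb f|_{k,R}:=\|\mb f\|_{\dot H^k\times\dot H^{k-1}(\B_R)}\quad(k\geq1).
\]
For a pair $\mb f$ defined at least on $\B_R$ we set
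\[
\mb D_R\mb f(\xi):=\big(Rf_1(R\xi),\,R^2f_2(R\xi)\big),\qquad \xi\in\B .
\]
A change of variables gives
\begin{equation}\label{Eq:Scaling}
	|\mb D_R\mb f|_{k,1}=R^{k+1-\frac d2}\,|\mb f|_{k,R},\qquad 0\leq k\leq m.
\end{equation}
If $\mb f\in\mc H_{R_0}$, then $R\mapsto\mb D_R\mb f$ is continuous from $(0,R_0]$ to $\mc H$. Indeed, $\mb f$ has a Sobolev extension to $\R^d$, where dilations are strongly continuous.

\begin{lemma}\label{Lem:F}
	The map $\mb F(\mb f):=(0,F(f_1))$ is the sum of a bounded quadratic map and a bounded cubic map on $\mc H$.
\end{lemma}
\begin{proof}
	Let $U=x\,u(|x|)\in H^m(\B)$. Then $U$ is bounded and $\operatorname{div}U=r^{1-d}(r^du)'$. Hence
	\[
	u(|x|)=\int_0^1s^{d-1}(\operatorname{div}U)(sx)\,ds .
	\]
	Since $\|\varphi(s\,\cdot)\|_{H^{m-1}(\B)}\leq s^{-d/2}\|\varphi\|_{H^{m-1}(\B)}$ for $0<s\leq1$, the linear map $U\mapsto u(|\cdot|)$ is bounded from $H^m(\B)$ to $H^{m-1}(\B)$. As $m>d/2$, multiplication is bounded from $H^m(\B)\times H^{m-1}(\B)$ to $H^{m-1}(\B)$. The claim now follows from \eqref{Eq:U}.
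\end{proof}

\subsection{Solutions in lightcones}\label{Sec:WP}
The free wave equation defines a strongly continuous group $\mb W(t)$ on $H^m\times H^{m-1}(\R^d;\C^d)$. By finite speed of propagation, the restriction of $\mb W(t)\mb f$ to $\B_{R-t}$ depends only on the restriction of $\mb f$ to $\B_R$. Extending, evolving and restricting therefore defines bounded maps
\[
\mb W(t):\mc H_R\to\mc H_{R-t},\qquad 0\leq t<R .
\]
They do not depend on the extension. In particular they commute with $O(d)$, and this is why they preserve corotational fields.

\begin{definition}\label{Def:Sol}
	A \emph{(strong) solution} of \eqref{Eq:U} on $\Gamma_T:=\{(t,x):0\leq t<T,\ |x|<T-t\}$ is a family $U[t]\in\mc H_{T-t}$, $0\leq t<T$, such that $t\mapsto\mb D_{T-t}U[t]$ is continuous in $\mc H$ and
	\begin{equation}\label{Eq:DuhamelPhys}
		U[t]=\mb W(t)U[0]+\int_0^t\mb W(t-t')\mb F(U[t'])\,dt'\quad\text{on }\B_{T-t}.
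	\end{equation}
	For data given on $\B_R$, $R\leq\infty$, consider the supremum of those $T<R$ for which a solution on $\Gamma_T$ exists. If it is smaller than $R$, we say that the solution \emph{blows up at the origin}, and we call the supremum the \emph{blowup time}. We use the same terms for the connection $A$ associated with $U$.
\end{definition}

Smooth solutions are strong solutions, and a solution on $\Gamma_T$ restricts to a solution on $\Gamma_{T'}$ for every $T'<T$.

\begin{remark}
	In \cite{Glo22} Duhamel's formula is imposed on the profile $u$ in $d+2$ dimensions. This gives the same solutions. Indeed, $u\mapsto x\,u$ is a multiple of a unitary map from the radial part of $L^2(\R^{d+2})$ onto the corotational part of $L^2(\R^d;\C^d)$, and it intertwines the Laplacians. It thus identifies the Sobolev spaces and the wave groups. The same holds on balls, because extensions can be averaged over the orthogonal group. The proof below does not use this identification.
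\end{remark}

\subsection{Similarity variables and the free semigroup}
Given $T>0$, we set
\begin{equation}\label{Def:Sim}
	\tau:=\ln\frac{T}{T-t},\qquad \Psi(\tau):=\mb D_{T-t}U[t],
\end{equation}
and we define operators on $\mc H$ by
\[
\mb S_0(\tau):=\mb D_{e^{-\tau}}\mb W(1-e^{-\tau}),\qquad\tau\geq0 .
\]
Scale invariance gives $\mb D_R\mb W(Rt)=\mb W(t)\mb D_R$ and $R\,\mb D_R\mb F(\mb f)=\mb F(\mb D_R\mb f)$. We apply $\mb D_{T-t}$ to \eqref{Eq:DuhamelPhys} and substitute $t'=T(1-e^{-s})$. This shows that \eqref{Eq:DuhamelPhys} is equivalent to
\begin{equation}\label{Eq:Duhamel0}
	\Psi(\tau)=\mb S_0(\tau)\Psi(0)+\int_0^\tau\mb S_0(\tau-s)\mb F(\Psi(s))\,ds,\qquad\Psi(0)=\mb D_TU[0].
\end{equation}

\begin{proposition}\label{Prop:Free}
	The family $\mb S_0$ is a strongly continuous semigroup on $\mc H$, and $\|\mb S_0(\tau)\|\lesssim e^{-\tau}$. The domain of its generator $\mb L_0$ contains the elements of $\mc H$ that are smooth on $\overline\B$. With $\Lambda:=\xi\cdot\nabla$, every $\mb f\in\mc D(\mb L_0)$ satisfies
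	\begin{equation}\label{Eq:L0}
		\mb L_0\mb f=\big(f_2-(\Lambda+1)f_1,\ \Delta f_1-(\Lambda+2)f_2\big)
	\end{equation}
	in the sense of distributions on $\B$.
\end{proposition}
\begin{proof}
	The semigroup law follows from $\mb D_R\mb W(Rt)=\mb W(t)\mb D_R$. Strong continuity is inherited from the wave group and the dilations. By the chain rule, $\tau^{-1}(\mb S_0(\tau)\mb f-\mb f)$ tends to the right side of \eqref{Eq:L0} in distributions as $\tau\to0^+$. If $\mb f$ has an extension in $C_c^\infty(\R^d)$, the convergence holds in $\mc H$.

	For the decay, we claim that for $0<R\leq1$ and $0\leq k\leq m$,
	\[
	\|\varphi\|_{L^2(\B_R)}\lesssim R^{\frac d2-k}\|\varphi\|_{H^{m-k}(\R^d)} .
	\]
	This is trivial if $k\geq d/2$. If $k<d/2$, it follows from H\"older's inequality and the embedding $H^{m-k}(\R^d)\subset L^{d/k}(\R^d)$, where $d/0:=\infty$. With \eqref{Eq:Scaling} we get $\|\mb D_R\mb f\|\lesssim R\,\|\mb f\|_{H^m\times H^{m-1}(\R^d)}$. It remains to fix a bounded extension operator from $\B$ to $\R^d$ and to note that the wave group is uniformly bounded for $0\leq t\leq1$.
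\end{proof}

By Lemma \ref{Lem:F} and Gronwall's inequality, \eqref{Eq:Duhamel0} has at most one continuous solution. Thus a solution on $\Gamma_T$ is determined by its data. For the data of Theorem \ref{Thm:Main}, existence is proved in Sec.~\ref{Sec:Contr}.

\section{Stability analysis}

\noindent In the variables \eqref{Def:Sim}, $U_T$ becomes the static solution $\Pst:=U_1[0]|_\B$ of \eqref{Eq:Duhamel0}. We expand
\[
\mb F(\Pst+\mb f)=\mb F(\Pst)+\mb L'\mb f+\mb N(\mb f),\qquad \mb L'\mb f:=(0,Vf_1),
\]
where $V=3(d-2)\phi\,(2-|\xi|^2\phi)$ and $\phi=\alpha/(|\xi|^2+\beta)$. By Lemma \ref{Lem:F}, $\mb N(0)=0$ and
\begin{equation}\label{Eq:N}
	\|\mb N(\mb f)-\mb N(\tilde{\mb f})\|\lesssim\big(\|\mb f\|+\|\tilde{\mb f}\|\big)\|\mb f-\tilde{\mb f}\|\qquad\text{for }\|\mb f\|,\|\tilde{\mb f}\|\leq1 .
\end{equation}
Since $V$ is smooth, $\mb L'$ is compact on $\mc H$ by Rellich's theorem. Being a bounded perturbation of $\mb L_0$, the operator $\mb L:=\mb L_0+\mb L'$ generates a strongly continuous semigroup $\mb S$, and
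\begin{equation}\label{Eq:VoC}
	\mb S(\tau)=\mb S_0(\tau)+\int_0^\tau\mb S_0(\tau-s)\mb L'\mb S(s)\,ds ,
\end{equation}
see \cite[Theorem III.1.3 and Corollary III.1.7]{EngNag00}.

Time translation produces an eigenvector of $\mb L$. The field $G:=-\partial_TU_T|_{T=1}$ solves the linearization of \eqref{Eq:U} at $U_1$, and it is homogeneous of degree $-2$ in $(1-t,x)$. In the variables \eqref{Def:Sim} with $T=1$ it therefore becomes $e^\tau\mb g$, where $\mb g:=G[0]|_\B$. Hence
\begin{equation}\label{Eq:g}
	\mb L\mb g=\mb g,\qquad g_1(\xi)=\frac{2\alpha\beta\,\xi}{(|\xi|^2+\beta)^2},\qquad g_2=(\Lambda+2)g_1 .
\end{equation}

\subsection{Spectral analysis of $\mb L$}\label{Sec:Spec}
The following proposition is the heart of the proof.

\begin{proposition}\label{Prop:Spec}
	The only eigenvalue of $\mb L$ with $\Re\la\geq0$ is $\la=1$. Moreover,
	\[
	\ker(\mb L-1)^2=\ker(\mb L-1)=\langle\mb g\rangle .
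	\]
\end{proposition}

We begin by reducing it to an ODE. By \eqref{Eq:L0}, the equation $(\mb L-\la)\mb f=\mb e$ implies
\begin{equation}\label{Eq:Reduction}
	f_2=(\Lambda+\la+1)f_1+e_1,\qquad \mc M_\la f_1=e_2+(\Lambda+\la+2)e_1,
\end{equation}
where $\mc M_\la:=\Delta+V-(\Lambda+\la+1)(\Lambda+\la+2)$. Put
\[
z:=|\xi|^2,\qquad\theta:=z\partial_z,\qquad\mu:=\tfrac{\la-1}{2},
\]
so that $\Re\la\geq0$ means $\Re\mu\geq-\frac12$. For a field $\xi\,w(z)$, the operators $\Lambda$ and $\Delta$ act on $w$ as $2\theta+1$ and $4\partial_z(\theta+\frac d2)$. Therefore $\frac14\mc M_\la$ acts on $w$ as $\mc T_\mu-3+\frac14V$, where $\mc T_\mu$ is the hypergeometric operator
\begin{align*}
	\mc T_\mu&:=\partial_z\big(\theta+\tfrac d2\big)-(\theta+\mu)\big(\theta+\mu+\tfrac72\big)\\
	&\phantom{:}=z(1-z)\partial_z^2+\big[\tfrac d2+1-\big(2\mu+\tfrac92\big)z\big]\partial_z-\mu\big(\mu+\tfrac72\big).
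\end{align*}
Let $w_0:=(z+\beta)^{-2}$. The product rule gives
\[
\mc T_\mu(w_0y)=w_0\,\mc T_\mu y+2zw_0'\,\big[(1-z)y'-\mu y\big]+y\,\mc T_0w_0 ,
\]
and \eqref{Eq:g} gives $(\mc T_0-3+\frac14V)w_0=0$. Thus the potential drops out, and
\begin{equation}\label{Eq:P}
	\mc M_\la\big(y(z)\,g_1\big)=4\,(\mc P_\mu y)(z)\,g_1,\qquad
	\mc P_\mu:=\mc T_\mu-\frac{4z}{z+\beta}(\partial_z-\theta-\mu).
\end{equation}
Note that
\begin{equation}\label{Eq:Q}
	\mc P_\mu1=-\mu Q_\mu,\qquad\text{where}\quad Q_\mu(z):=\mu+\frac72-\frac{4z}{z+\beta}.
\end{equation}
Both parts of Proposition \ref{Prop:Spec} will follow from the next lemma.

\begin{lemma}\label{Lem:Key}
	Let $\Re\mu\geq-\frac12$. The equation $\mc P_\mu h=Q_\mu$ has a solution $h$ that is holomorphic in the unit disk, vanishes at $0$, and satisfies $|h^{(m-1)}(z)|\to\infty$ as $z\to1^-$.
\end{lemma}

\begin{proof}
	\emph{Step 1: The recurrence.} The equation can be written as
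	\[
	(z+\beta)X=4zY,\qquad X:=\mc T_\mu h-\mu-\tfrac72,\qquad Y:=(\partial_z-\theta-\mu)h-1 .
	\]
	We insert a formal series $h=\sum_{n\geq1}h_nz^n$. Put $\ell_0:=1$ and $\ell_n:=(n+\mu)h_n$ for $n\geq1$. The coefficients of $z^n$ in $X$ and $Y$ are
	\[
	X_n=(n+1)\big(n+1+\tfrac d2\big)h_{n+1}-\big(n+\mu+\tfrac72\big)\ell_n,\qquad Y_n=(n+1)h_{n+1}-\ell_n ,
	\]
	and the equation becomes
	\begin{equation}\label{Eq:XY}
		X_0=0,\qquad\beta X_n=4Y_{n-1}-X_{n-1}\quad(n\geq1).
	\end{equation}
	These relations determine $h_1,h_2,\dots$ in turn. We factor out the hypergeometric coefficients by writing
	\[
	h_n=b_nc_n,\qquad b_n:=\frac{(\mu+1)_{n-1}\,(\mu+\frac72)_n}{n!\,(1+\frac d2)_n}\neq0\qquad(n\geq1),
	\]
	and we set $c_0:=1$. For all $n\geq1$ we then have $(n+\mu+\frac52)\ell_{n-1}=n(n+\frac d2)b_nc_{n-1}$, and so
	\begin{align*}
		X_{n-1}&=n\big(n+\tfrac d2\big)\,b_n\,(c_n-c_{n-1}),\\
		X_n&=(n+\mu)\big(n+\mu+\tfrac72\big)\,b_n\,(c_{n+1}-c_n),\\
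		Y_{n-1}&=\frac{n\,b_n}{n+\mu+\frac52}\Big[\big(\mu-\tfrac\nu2\big)c_n+\big(n+\tfrac d2\big)(c_n-c_{n-1})\Big],
	\end{align*}
	where $\nu:=d-5\geq0$. Hence \eqref{Eq:XY} says that $c_1=c_0=1$ and
	\begin{equation}\label{Eq:Rec}
		c_{n+1}-c_n=p_nc_n-q_n(c_n-c_{n-1})\qquad(n\geq1),
	\end{equation}
	with
	\[
	p_n=\frac{n(4\mu-2\nu)}{\beta(n+\mu)(n+\mu+\frac52)(n+\mu+\frac72)},\qquad
	q_n=\frac{n(n+\frac d2)(n+\mu-\frac32)}{\beta(n+\mu)(n+\mu+\frac52)(n+\mu+\frac72)} .
	\]

	\smallskip
	\emph{Step 2: Bounds on $p_n$ and $q_n$.} We claim that
	\begin{equation}\label{Eq:pq}
		|p_1|\leq\tfrac13,\qquad|p_n|+\tfrac12|q_n|\leq\tfrac13\quad(n\geq2).
	\end{equation}
	Since $3(d-4)\geq d-2$, formula \eqref{Def:beta} gives $\beta\geq\frac53+\nu$. Next, if $\Re w\geq0$ and $a,b\geq0$, then
	\begin{equation}\label{Eq:wab}
		|(w+a)(w+b)|\geq(\Re w+a+b)\,|w| .
	\end{equation}
	For $w\neq0$ this follows by taking the real part of $(w+a)(w+b)/w=w+a+b+ab/w$. The quantity $\Pi:=|(n+\mu)(n+\mu+\frac52)|$ satisfies
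	\begin{alignat*}{2}
		\Pi&\geq\big(n-\tfrac12\big)(n+2)\geq\tfrac32n&\qquad&(n\geq1),\\
		\Pi&\geq(2n+1)|\mu+1|\geq(2n+1)|\mu|&&(n\geq1),\\
		\Pi&\geq\big(n+\tfrac72\big)\big|n+\mu-\tfrac32\big|&&(n\geq2).
	\end{alignat*}
	The first line uses only $\Re\mu\geq-\frac12$. The other two also use \eqref{Eq:wab}, with $(w,a,b)$ equal to $(\mu+1,\,n-1,\,n+\frac32)$ and $(n+\mu-\frac32,\,\frac32,\,4)$, respectively. As $|n+\mu+\frac72|\geq n+3$, we obtain
	\begin{alignat*}{2}
		\beta(n+3)|p_n|&\leq\frac{4n}{2n+1}+\frac{4\nu}3&\qquad&(n\geq1),\\
		\beta(n+3)|q_n|&\leq\frac{n(2n+5+\nu)}{2n+7}\leq n-\frac{2n}{2n+7}+\frac\nu2&&(n\geq2).
	\end{alignat*}
	For $n=1$ this gives $|p_1|\leq\frac{1+\nu}{3\beta}\leq\frac13$. For $n\geq2$ we note that
	\[
	\frac{4n}{2n+1}-\frac{n}{2n+7}=\frac{6n^2+27n}{4n^2+16n+7}\leq\frac74 ,
	\]
	and therefore
	\[
	\beta(n+3)\Big(|p_n|+\frac{|q_n|}2\Big)\leq\frac n2+\frac74+\frac{19}{12}\nu\leq\frac{n+3}{3}\Big(\frac53+\nu\Big)\leq\frac{\beta(n+3)}3 .
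	\]
	This proves \eqref{Eq:pq}.

	\smallskip
	\emph{Step 3: The sequence $c_n$ has a nonzero limit.} Let $\eta_n:=c_{n+1}/c_n-1$. As long as the $c_n$ do not vanish, \eqref{Eq:Rec} reads
	\[
	\eta_0=0,\qquad\eta_n=p_n-q_n\frac{\eta_{n-1}}{1+\eta_{n-1}} .
	\]
	If $|\eta|\leq\frac13$, then $1+\eta\neq0$ and $|\eta/(1+\eta)|\leq\frac32|\eta|\leq\frac12$. Since $\eta_1=p_1$, induction and \eqref{Eq:pq} show that $c_n\neq0$ and $|\eta_n|\leq\frac13$ for all $n$.

	For our fixed $\mu$ we have $p_n=O(n^{-2})$ and $\frac32|q_n|\to\frac{3}{2\beta}\leq\frac9{10}$. Hence $|\eta_n|\leq|p_n|+\frac{19}{20}|\eta_{n-1}|$ for all large $n$. Summing this inequality shows that the partial sums of $\sum|\eta_n|$ are bounded. Thus $c_n=\prod_{j<n}(1+\eta_j)$ converges to a nonzero limit.

	\smallskip
	\emph{Step 4: The singularity at $z=1$.} By Step 3 and the relation $\Gamma(n+a)/\Gamma(n+b)\sim n^{a-b}$, we have $h_n\sim Cn^{2\mu+(3-d)/2}$ with $C\neq0$. So the series converges in the unit disk. The $n$-th Taylor coefficient of $h^{(m-1)}$ is asymptotic to $Cn^{\sigma-1}$, where
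	\[
	\sigma:=m+2\mu+\tfrac{3-d}2,\qquad\Re\sigma\geq m-\tfrac{d-1}2>0 .
	\]
	The $n$-th Taylor coefficient of $(1-z)^{-\sigma}$ is $(\sigma)_n/n!\sim n^{\sigma-1}/\Gamma(\sigma)$. The coefficients of $h^{(m-1)}-C\Gamma(\sigma)(1-z)^{-\sigma}$ are therefore $o(n^{\Re\sigma-1})$. Comparing them with the positive coefficients of $(1-z)^{-\Re\sigma}$, we get
	\[
	h^{(m-1)}(z)=C\Gamma(\sigma)(1-z)^{-\sigma}+o\big((1-z)^{-\Re\sigma}\big)\qquad\text{as }z\to1^- .
	\]
	The modulus of the right side tends to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Spec}]
	The first component of any $\mb f\in\mc H$ can be written as $f_1=y(z)\,g_1$ for $0<z<1$. Since $f_1$ is bounded, and since $y\in H^m(\frac12,1)$, we have
	\begin{equation}\label{Eq:BC}
		y(z)=O(z^{-1/2})\ \text{ as }z\to0^+,\qquad y^{(m-1)}\text{ is bounded near }z=1 .
	\end{equation}

	Let $\Re\la\geq0$, and let $h$ be given by Lemma \ref{Lem:Key}. By \eqref{Eq:Q}, $\mc P_\mu(1+\mu h)=0$. The equation $\mc P_\mu y=0$ is regular on $(0,1)$, so its distributional solutions there are classical. At $z=0$ it has a regular singular point with Frobenius indices $0$ and $-d/2$. Hence its solutions of size $O(z^{-1/2})$ are exactly the multiples of $1+\mu h$.

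	Suppose that $\mb L\mb f=\la\mb f$ and $\mb f\neq0$. By \eqref{Eq:Reduction} and \eqref{Eq:P}, $\mb f$ is determined by $y$, and $\mc P_\mu y=0$. So $y$ is a nonzero multiple of $1+\mu h$. By Lemma \ref{Lem:Key}, the second condition in \eqref{Eq:BC} forces $\mu=0$. Thus $\la=1$, $y$ is constant, and $\mb f\in\langle\mb g\rangle$.

	If $\ker(\mb L-1)^2$ were larger than $\langle\mb g\rangle$, there would be $\mb f\in\mc D(\mb L)$ with $(\mb L-1)\mb f=2\mb g$. By \eqref{Eq:g} we have $\Lambda g_1=(1-\frac{4z}{z+\beta})g_1$, so \eqref{Eq:Reduction} gives
	\[
	\mc M_1f_1=2(2\Lambda+5)g_1=4Q_0\,g_1 .
	\]
	This means that $\mc P_0y=Q_0$. Take $h$ from Lemma \ref{Lem:Key} with $\mu=0$. Then $y-h$ solves the homogeneous equation and is $O(z^{-1/2})$, so it is constant. This again contradicts the second condition in \eqref{Eq:BC}.
\end{proof}

\subsection{Estimates of the linear flow}
We use the following standard result on quasi-compact semigroups.

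\begin{theorem}[{\cite[Theorem V.3.7 and Proposition V.3.9]{EngNag00}}]\label{Thm:EN}
	Let $L_0$ generate an exponentially decaying strongly continuous semigroup on a complex Banach space, let $L'$ be compact, and let $S$ be the semigroup generated by $L=L_0+L'$. Then $\sigma(L)\cap\{\Re\la\geq0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. The sum $P$ of their Riesz projections commutes with $S$ and projects onto the sum of their generalized eigenspaces. Moreover, $\|S(\tau)(1-P)\|\lesssim e^{-\omega\tau}$ for some $\omega>0$ and all $\tau\geq0$.
\end{theorem}

By Proposition \ref{Prop:Free} this applies to $\mb L$, and by Proposition \ref{Prop:Spec} the projection has range $\langle\mb g\rangle$. We write it as $\mb P\mb f=\pi(\mb f)\mb g$, where $\pi$ is a bounded linear functional with $\pi(\mb g)=1$. Thus there is $\omega>0$ such that
\begin{equation}\label{Eq:Linear}
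	\mb S(\tau)\mb P=e^\tau\mb P,\qquad\|\mb S(\tau)(1-\mb P)\|\lesssim e^{-\omega\tau}\qquad(\tau\geq0).
\end{equation}
The operators $\mb S(\tau)$ preserve real-valued pairs, and hence so does $\mb P=\lim_{\tau\to\infty}e^{-\tau}\mb S(\tau)$. From now on all functions are real-valued.

\subsection{Contraction scheme}\label{Sec:Contr}
We first construct decaying solutions for data that have been corrected in the direction of $\mb g$.

\begin{proposition}\label{Prop:LP}
	There are $\delta>0$ and a continuous real function $\chi$ on $\{\mb f\in\mc H:\|\mb f\|\leq\delta\}$ with
	\[
	\chi(\mb f)=\pi(\mb f)+O(\|\mb f\|^2)
	\]
	and the following property. If $\chi(\mb f)=0$, then \eqref{Eq:Duhamel0} has a solution $\Psi\in C([0,\infty),\mc H)$ with $\Psi(0)=\Pst+\mb f$ and $\|\Psi(\tau)-\Pst\|\lesssim e^{-\omega\tau}\|\mb f\|$.
\end{proposition}
\begin{proof}
	Let $\mc X$ be the Banach space of $\Phi\in C([0,\infty),\mc H)$ with $\|\Phi\|_{\mc X}:=\sup_\tau e^{\omega\tau}\|\Phi(\tau)\|<\infty$. On its unit ball we define the Lyapunov-Perron map
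	\begin{align*}
		\mb K_{\mb f}(\Phi)(\tau):=\mb S(\tau)(1-\mb P)\mb f&+\int_0^\tau\mb S(\tau-s)(1-\mb P)\mb N(\Phi(s))\,ds\\
		&-\int_\tau^\infty e^{\tau-s}\,\mb P\mb N(\Phi(s))\,ds .
	\end{align*}
	We have $\mb K_0(0)=0$. By \eqref{Eq:N} and \eqref{Eq:Linear} there is $C\geq1$ such that
	\[
	\|\mb K_{\mb f}(\Phi)-\mb K_{\tilde{\mb f}}(\tilde\Phi)\|_{\mc X}\leq C\|\mb f-\tilde{\mb f}\|+C\big(\|\Phi\|_{\mc X}+\|\tilde\Phi\|_{\mc X}\big)\|\Phi-\tilde\Phi\|_{\mc X}.
	\]
	For $\|\mb f\|\leq\delta:=1/(8C^2)$, the map $\mb K_{\mb f}$ therefore sends the closed ball of radius $1/(4C)$ into itself, with Lipschitz constant $\frac12$. Its fixed point $\Phi_{\mb f}$ satisfies $\Phi_0=0$ and $\|\Phi_{\mb f}-\Phi_{\tilde{\mb f}}\|_{\mc X}\leq2C\|\mb f-\tilde{\mb f}\|$. Hence
	\[
	\chi(\mb f):=\pi(\mb f)+\int_0^\infty e^{-s}\,\pi\big(\mb N(\Phi_{\mb f}(s))\big)\,ds
	\]
	is continuous and has the stated expansion. By \eqref{Eq:Linear}, the fixed point equation can be written as
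	\[
	\Phi_{\mb f}(\tau)=\mb S(\tau)\big(\mb f-\chi(\mb f)\mb g\big)+\int_0^\tau\mb S(\tau-s)\mb N(\Phi_{\mb f}(s))\,ds .
	\]
	If $\chi(\mb f)=0$, then \eqref{Eq:VoC} and Fubini's theorem turn this into
	\[
	\Phi_{\mb f}(\tau)=\mb S_0(\tau)\mb f+\int_0^\tau\mb S_0(\tau-s)\big[\mb L'\Phi_{\mb f}(s)+\mb N(\Phi_{\mb f}(s))\big]\,ds .
	\]
	Since $\Pst$ solves \eqref{Eq:Duhamel0}, so does $\Psi:=\Pst+\Phi_{\mb f}$.
\end{proof}

It remains to choose $T$ so that the correction vanishes.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
	Let $0<\varepsilon\leq\frac12$ and $M\geq1$. Until these are chosen, all constants are independent of them. By \eqref{Eq:AU}, the perturbation $\mb v:=U[0]-U_1[0]$ satisfies $\|\mb v\|_{\mc H_{1+\varepsilon}}\leq\varepsilon/M$. For $|T-1|\leq\varepsilon$ put
	\[
	\mb f_T:=\mb D_TU[0]-\Pst=\mb D_T\mb v+U_{1/T}[0]-U_1[0]\in\mc H .
	\]
	Here we used $TU_1(Tt,Tx)=U_{1/T}(t,x)$. The map $T\mapsto\mb f_T$ is continuous. By \eqref{Eq:Scaling}, Taylor's formula and the definition of $\mb g$,
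	\[
	\|\mb f_T-(T-1)\mb g\|\lesssim\frac\varepsilon M+\varepsilon^2 .
	\]
	In particular $\|\mb f_T\|\lesssim\varepsilon$. For all small $\varepsilon$, Proposition \ref{Prop:LP} therefore gives
	\[
	|\chi(\mb f_T)-(T-1)|\leq C_1\Big(\frac\varepsilon M+\varepsilon^2\Big)
	\]
	with some $C_1\geq1$. We take $M:=4C_1$ and fix such an $\varepsilon\leq1/M$. Then $\chi(\mb f_{1-\varepsilon})<0<\chi(\mb f_{1+\varepsilon})$, so $\chi(\mb f_T)=0$ for some $T\in(1-\varepsilon,1+\varepsilon)$. For this $T$, Proposition \ref{Prop:LP} and \eqref{Def:Sim} give a solution $U$ on $\Gamma_T$ with the prescribed data, and
	\[
	\|\Psi(\tau)-\Pst\|\lesssim e^{-\omega\tau}\lesssim(T-t)^\omega .
	\]

	The first component of $\Pst$ is not a polynomial, so $|\Pst|_{k,1}>0$ for all $k$. By \eqref{Eq:Scaling},
	\begin{equation}\label{Eq:Final}
		\frac{|U[t]-U_T[t]|_{k,T-t}}{|U_T[t]|_{k,T-t}}=\frac{|\Psi(\tau)-\Pst|_{k,1}}{|\Pst|_{k,1}}\lesssim(T-t)^\omega,\qquad0\leq k\leq m .
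	\end{equation}
	In view of \eqref{Eq:AU}, this gives \eqref{Eq:Main1}. Clearing denominators, squaring and summing over $k$ gives \eqref{Eq:Main2}.

	Finally, $|U_T[t]|_{m,T-t}=(T-t)^{\frac d2-1-m}|\Pst|_{m,1}$ tends to infinity as $t\to T^-$. By \eqref{Eq:Final}, so does $|U[t]|_{m,T-t}$. A solution on $\Gamma_{T'}$ with $T'>T$ and the same data would agree with $U$ on $\Gamma_T$ by uniqueness, and its $\mc H_{T'-t}$ norm would be bounded for $0\leq t\leq T$. So there is no such solution, and $T$ is the blowup time at the origin.
\end{proof}

\end{document}
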